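# Cross-validatory model selection for Bayesian autoregressions with unknown dynamics and variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper et al. (2023) showed that the cross-validation (CV) statistic comparing two Bayesian ARX models has a generalized χ² distribution, provided the autoregressive coefficients and the noise variance are fixed. We treat the fully Bayesian model, in which all parameters are unknown and both candidates may be misspecified. For leave-one-out, $h$-block, $hv$-block and $K$-fold CV on $T$ observations, an explicit generalized χ² law is accurate to order $T^{-1/2+\epsilon}$, with no non-degeneracy condition. A slower rate covers growing blocks and leave-future-out CV.

We then determine when joint scoring beats pointwise scoring, for candidates with enough lags. For $K$-fold CV it always does. For blocks of fixed length and white-noise covariates, it is guaranteed to do at least as well exactly when the autoregressive order is at most two. From order three it can be arbitrarily worse, and we find the sharp exponent of the loss.

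## 1 Overview

A CV comparison of two models is a random quantity, and its distribution determines how often the worse model is chosen. Sivula et al. (2020) studied this distribution for normal regressions with fixed variance. Cooper et al. (2023) extended their analysis to autoregressions with exogenous regressors, ARX$(p,q)$. They proved that the selection statistic is a quadratic polynomial in the data, and hence generalized χ².

That result leaves two questions open. First, it requires the autoregressive parameter $\phi$ and the variance $\sigma^2$ to be fixed, at values supplied by an oracle. The model fitted in practice was studied only by simulation. Second, the advantage of joint over pointwise scoring was established numerically, for autoregressive orders at most two. Cooper, Vehtari and Forbes (2025) report the same advantage in spatial simulations.

Several results are related. Normal and weighted χ² limits for likelihood comparisons are due to Vuong (1989), with a uniform version by Shi (2015). Stone (1977) linked leave-one-out CV to AIC. Chatterjee and Bhattacharya (2020) give first-order limits of CV scores for AR(1) regressions. Two recent preprints, of which we have seen only parts, treat fluctuations of Bayesian leave-one-out scores (arXiv:2612.44090) and quadratic limits for $K$-fold comparison of nested regressions (arXiv:2612.26897). In composite likelihood estimation, it is known that larger blocks need not be more efficient (Xu, Reid and Xu, 2016; Alegría, 2024). To our knowledge, both questions above have remained open.

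### 1.1 Contributions

- We remove the requirement that $\phi$ and $\sigma^2$ be fixed. The generalized χ² form survives, up to a quantified error, for the CV estimators and for the utilities they target (Theorem 2).
- When the candidates have enough lags, we give closed forms for the law of the statistic and evaluate the sample size that each scheme requires (Propositions 4 and 5, Corollary 6).
- We prove the advantage of joint scoring where it holds, disprove it in general, and give a sharp bound on how badly it can fail (Theorem 7).

Section 2 fixes the setting, Section 3 gives the general distribution, and Section 4 is the case study. Section 5 concludes. Proofs are in the appendices.

## 2 Background

### 2.1 Autoregressions with exogenous regressors

The data-generating process (DGP) is

$$
y_t=\sum_{j=1}^{p_*}\phi_{*j}y_{t-j}+z_t^\top\beta_*+\sigma_*\varepsilon_t,\qquad z_t=\bar z_t+\sum_{j\ge0}B_j\zeta_{t-j},\qquad 1\le t\le T,
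$$

with $y_t=0$ for $t\le0$ and $\bar z_t$ nonrandom. The coordinates of the $\varepsilon_t$ and $\zeta_t$ are independent standard normal variables, which we call *innovations*. Taking $B_j=0$ gives the fixed design of Cooper et al. (2023). Write $\Phi(z)=1-\sum_j\phi_{*j}z^j=\prod_j(1-r_jz)$.

A candidate uses $p$ lags and a subset of the covariates, collected in $x_t$. Its parameter $\theta=(\phi,\beta,\sigma^2)$ has prior $\pi$. Put $\ell_t(\theta)=\log\mathcal N(y_t\mid x_t^\top(\phi,\beta),\sigma^2)$. For a set of times $S$, let $\ell_S(\theta)$ be the candidate's exact marginal log density of $y_S$ given its covariates.

### 2.2 Cross-validation

A fold consists of a test set $U_k$, a training set $R_k$ and a weight $w_k>0$, with $\sum_kw_k|U_k|=T$. The CV score of Cooper et al. (2023) is

$$
\widehat{\mathrm{elpd}}(M)=\sum_kw_k\log\frac{\int e^{\ell_{R_k}+\ell_{U_k}}\,d\pi}{\int e^{\ell_{R_k}}\,d\pi}.
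$$

The selection statistic is $\omega=\widehat{\mathrm{elpd}}(M_A)-\widehat{\mathrm{elpd}}(M_B)$. When $M_A$ is the better model, *adverse selection* is the event $\omega<0$.

A *joint* scheme with $K$ test blocks has $w_k=T/(K|U_k|)$. Its *pointwise* version splits each block into singletons, which keep the block's weight and training set. The main schemes are:

- **$hv$-block CV.** Every interval of length $m$ is a test block, and a halo of $h$ points on each side is withheld from training. This includes $h$-block CV ($m=1$) and leave-one-out CV ($m=1$, $h=0$).
- **$K$-fold CV.** The sample is cut into $K\ge2$ contiguous blocks of length $T/K+O(1)$.
- **Leave-future-out CV (LFO).** This is $hv$-block CV that starts after a warm-up period and trains only on the past.

We call the first two *standard* when $m,h$, or respectively $K$, are fixed. They may be joint or pointwise.

The theoretical utilities are $\mathrm{eljpd}=\mathbb E_{\tilde y}\log p(\tilde y\mid y)$ and $\mathrm{elppd}=\sum_t\mathbb E_{\tilde y}\log p(\tilde y_t\mid y)$. Here $\tilde y$ is a replicate with the same covariates and fresh noise $\tilde\varepsilon$.

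### 2.3 Assumptions

Dimensions are fixed. The DGP, scheme and priors may vary with $T$ within the following bounds, where $c,C$ denote positive constants.

**(A1)** $|r_j|\le1-c$, $\ |\beta_*|+\sigma_*\le C$, $\ |\bar z_t|\le C\log T$, and $\|B_j\|\le Ce^{-cj}$.

**(A2)** Each $U_k$ is an interval, and $R_k$ is the complement of an interval containing it. For some $N\in[T^c,T]$ and all $t,k$,

$$
\sum_kw_k\mathbf 1\{t\in U_k\}\le C,\qquad |R_k|\ge c\max\{N,\max(R_k\cup U_k)\}.
$$

**(A3)** For each candidate, $\sum_{t\in R_k}\mathbb Ex_tx_t^\top\succeq c|R_k|I$. For $\tau\in[0,1]$, let $\theta_{k\tau}$ maximize $\mathbb E[\sum_{R_k}\ell_t+\tau\sum_{U_k}\ell_t]$. The balls of radius $c$ about the $\theta_{k\tau}$ lie in a fixed compact set $\Theta$ of parameters with stationary $\phi$ and $\sigma^2>0$. The prior is proper, and near $\Theta$ its log density is bounded together with four derivatives.

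Standard schemes satisfy (A2) with $N=T$. For LFO, $N$ is the warm-up length. Assumption (A3) asks that the best-fitting parameter be identified, stationary and supported by the prior. It does not require either model to be correct.

We write $X\prec a$, or $X=O_\prec(a)$, if for all $\epsilon,D>0$ we have $\Pr(|X|>T^\epsilon a)\le T^{-D}$ for large $T$. The threshold depends only on $\epsilon$, $D$ and the fixed quantities above. For nonrandom $X$ this means $|X|\le T^\epsilon a$.

## 3 Distribution of the model selection statistic

With $\phi$ and $\sigma^2$ unknown, the natural arguments of the quadratic polynomial are the innovations together with their short-range products. Let $b=\lceil\log^2T\rceil$. Using innovations with times in $[1-b,T]$, let the vector $F$ list:

- each innovation $\xi$ (degree one);
- each $(\xi^2-1)/\sqrt2$, and each product $\xi\xi'$ of distinct innovations at most $b$ steps apart (degree two).

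The $F_i$ are centered and orthonormal. Let $t(i)$ be the latest time involved in $F_i$, and put $a_i=\max\{t(i),N\}^{-1/2}$, so that $\sum_ia_i^2\prec1$.

**Proposition 1 (Quadratic polynomial form).** *Under (A1)–(A3),*

$$
\omega=c_0+g^\top F+F^\top AF+O_\prec(N^{-1/2}),
$$

*with nonrandom $c_0$, $g$ and $A=A^\top$ satisfying $g_i\prec1$ and $A_{ij}\prec a_ia_j$. The same holds with $N=T$ for differences of eljpd or elppd, reading (A3) with the whole sample as training set.*

The coefficients are obtained by expanding the explicit formula (A.2).

The vector $F$ is not Gaussian, so one more step is needed. Each degree-two entry is a quadratic function $H_i(F)$ of degree-one entries. For a set $\mathcal H$ of degree-two indices, define

$$
Q(x)=c_0+\sum_{i\notin\mathcal H}g_ix_i+\sum_{i\in\mathcal H}g_iH_i(x)+x^\top Ax,\qquad \omega^\circ=Q(G),\quad G\sim\mathcal N(0,I).
$$

Then $\omega^\circ$ is exactly generalized χ². We measure error by

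$$
\operatorname{dist}(X,Y)=\sup\{|\mathbb E\psi(X)-\mathbb E\psi(Y)|:\ |\psi|,|\psi'|,|\psi''|\le1\}.
$$

**Theorem 2 (Distribution of $\omega$).** *Assume (A1)–(A3), choose $\mathcal H$ as in Appendix A.4, and put $\varsigma=1+\operatorname{sd}(\omega^\circ)$. For standard schemes, and for differences of eljpd or elppd,*

$$
\operatorname{dist}(\omega/\varsigma,\ \omega^\circ/\varsigma)\prec T^{-1/2}.
$$

*For every scheme satisfying (A2), the same statement holds with the bound $N^{-1/4}\varsigma^{-1/2}$.*

The candidates may be nested or not, of different orders, and arbitrarily close to each other. The approximation also applies to the adverse selection probability.

**Corollary 3.** *If also $\operatorname{sd}(\omega^\circ)\ge c$, then*

$$
\sup_x|\Pr(\omega<x)-\Pr(\omega^\circ<x)|\le C\operatorname{dist}(\omega/\varsigma,\omega^\circ/\varsigma)^{1/5}.
$$

## 4 Detailed case study

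We keep (A1)–(A3), fix $\sigma_*$ and $\phi_*\ne0$ of order $p_*$, and give both candidates at least $p_*$ lags. Probabilities average over random covariates.

Let $\langle\cdot\rangle$ be the average over frequencies $\lambda\in[-\pi,\pi]$. Put $f(\lambda)=|\Phi(e^{i\lambda})|^{-2}$, and let $\Gamma_m$ be the $m\times m$ autocovariance matrix with spectrum $f$. With $e_\lambda=(e^{ij\lambda})_{0\le j<m}$, define

$$
P_m(\lambda)=\frac{f(\lambda)}m\,e_\lambda^*\Gamma_m^{-1}e_\lambda,\qquad\text{so that }\langle P_m\rangle=1 .
$$

For a covariate spectrum $f_z$ with $\langle f_z\rangle=1$, put

$$
\mu_m=\langle f_zP_m\rangle,\qquad \nu_m^2=\langle f_zP_m^2\rangle/\mu_m^2-1 .
$$

*White* covariates have $f_z=1$. Joint $hv$-block CV has *scoring length* $m$, and every pointwise scheme has scoring length 1.

### 4.1 Variability of the statistic

Let $L$ be the $T\times T$ lower triangular matrix of the filter $\Phi$. Let $\Pi_S$ project orthogonally onto the span of the rows of $L^{-1}$ indexed by $S$, and put $\Pi=\sum_kw_k\Pi_{U_k}$.

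**Proposition 4.** *Let the covariates be an intercept and i.i.d. standard normal variables. Let each candidate use the intercept and any subset of the rest. Let $\sigma_A^2,\sigma_B^2$ be the variances of the candidates' residuals (noise plus omitted effects), and $\varrho$ their correlation. Then*

$$
\omega=\frac T2\log\frac{\sigma_B^2}{\sigma_A^2}+\sqrt{1-\varrho^2}\;\xi^\top\Pi\,\xi'+O_\prec(1),
$$

*with $\xi,\xi'$ independent $\mathcal N(0,I_T)$. The middle term has variance $(1-\varrho^2)\operatorname{tr}\Pi^2$. For standard schemes, $T^{-1}\operatorname{tr}\Pi^2$ tends to $1+\nu_m^2$ at scoring length $m$, and to $1$ for joint $K$-fold CV.*

### 4.2 Required sample size

Adverse selection persists in large samples when the signal is weak. Let $M_A$ add $d$ covariates $z_t'$ to $M_B$. These are centered stationary Gaussian series with a fixed spectrum $f_z$, independent of each other and of the other covariates. Their true coefficient is $\beta'=\sigma_*\delta/\sqrt T$. Assume that at $\delta=0$ the model $M_B$ is correct and (A1)–(A3) hold.

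**Proposition 5.** *Let $X\sim\mathcal N(\delta,I_d)$, $V\sim\mathcal N(0,1)$ and $W\sim\chi^2_{d(K-1)}$ be independent. For standard schemes, $\omega$ converges in distribution to the following variable $\omega_\infty$.*

*(i) For $hv$-block CV with scoring length $m$,*

$$
\omega_\infty=\mu_m\left(\tfrac12|X|^2+\nu_m|X|V\right)-c_1d .
$$

*The constant $c_1$ is given in Appendix B. It lies in $[0,1]$ for white covariates.*

*(ii) For joint $K$-fold CV,*

$$
\omega_\infty=\frac{|X|^2}2-\frac{W}{2(K-1)}-\frac{dK}2\log\frac K{K-1}.
$$

*(iii) For pointwise $K$-fold CV,*

$$
\omega_\infty=\mu_1\left(\frac{|X|^2}2-\frac{(2K-1)W}{2(K-1)^2}+\nu_1V\sqrt{|X|^2+\frac W{(K-1)^2}}\right).
$$

The law in (ii) does not depend on $\phi_*$. This accords with the insensitivity of joint 10-fold CV to dependence that Cooper et al. (2023) observed.

**Corollary 6.** *In each case, $\log\Pr(\omega_\infty<0)\sim-|\delta|^2/(2\Lambda)$ as $|\delta|\to\infty$, with $\Lambda$ as follows.*

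| Scheme | $\Lambda$ |
|---|---|
| $hv$-block, scoring length $m$ | $\Lambda_m=1+4\nu_m^2$ |
| joint $K$-fold | $K/(K-1)$ |
| pointwise $K$-fold | at least $\max\{\Lambda_1,\ K^2/(K-1)^2\}$ |

In this limit, an adverse selection rate $\gamma\to0$ requires $T|\beta'|^2/\sigma_*^2\sim2\Lambda\log(1/\gamma)$. The required sample size is therefore proportional to $\Lambda$.

### 4.3 Joint versus pointwise scoring

By Corollary 6, joint $K$-fold CV beats pointwise $K$-fold CV for every order and every covariate spectrum. For blocks of fixed length, the answer depends on the order.

**Theorem 7.**

*(a) If $p_*=1$, then $\Lambda_m$ is strictly decreasing in $m$ for every covariate spectrum.*

*(b) If $p_*=2$ and the covariates are white, then $\Lambda_1\ge\Lambda_2>\Lambda_3>\cdots$. For each $m\ge2$, however, $\Lambda_m/\Lambda_1$ is unbounded over second-order autoregressions and covariate spectra.*

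*(c) Let the covariates be white. For $m\ge p_*$,*

$$
\Lambda_m=1+\frac8{m^2}\sum_{i,j}\frac{r_ir_j}{1-r_ir_j}.
$$

*For all $p_*\ge2$ and $m\ge1$, every stationary autoregression of order $p_*$ satisfies*

$$
\Lambda_m\le C_{m,p_*}\,\Lambda_1^{\,e},\qquad e=\min\left\{4m-3,\ \frac{4p_*-5}3\right\}.
$$

*The exponent is sharp: there is a family with $\Lambda_1\to\infty$ and $\Lambda_m\ge c\Lambda_1^{\,e}$.*

The exponent exceeds one exactly when $m\ge2$ and $p_*\ge3$. In that case, take $|\delta|=\sqrt{\nu_1\nu_m}$ along the extremal family. By Proposition 5(i), the limiting adverse selection rate tends to $0$ for pointwise scoring and to $1/2$ for joint scoring. Since $\Lambda_m=1+4\nu_m^2$, the comparisons for white covariates also apply to the variance in Proposition 4.

For $\phi_*=(0.75,0.2)$, the value used by Cooper et al. (2023), white covariates give $\Lambda\approx88$ for leave-one-out CV. Joint blocks of length seven give $2.8$, and joint 10-fold CV gives $10/9$.

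## 5 Discussion and conclusion

The generalized χ² description of CV uncertainty does not depend on an oracle for $\phi$ and $\sigma^2$. The advantage of short joint blocks is less general: it is guaranteed at the orders previously simulated and fails at the next. When the dynamics are unknown and the sample is long, joint $K$-fold CV is the safer choice, because its cost $K/(K-1)$ does not involve them.

Theorem 2 is an approximation, whereas the fixed-parameter result is exact. Its constants are not uniform near a unit root, and we have not proved that its rates are optimal. It covers candidates with too few lags, but the closed forms of Section 4 do not. All results concern the predictive density of Section 2.2, which uses the training data only through the posterior.

## Appendix A: The fully Bayesian model

### A.1 Local variables

Call a variable *local at $t$* if its $L^2$ norm is $\prec1$ and it is a polynomial of bounded degree in independent standard normals attached to times within $Cb$ of $t$. Call an error *negligible* if it is $\prec T^{-D}$ for every $D$. We use Gaussian hypercontractivity: $\|X\|_q\le(q-1)^{r/2}\|X\|_2$ for polynomials of degree $r$ and $q\ge2$ (Janson, 1997, Chapter 5).

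**Lemma 8.** *Let $X^{(1)},\dots,X^{(r)}$ be families of centered local variables, each with $O_\prec(1)$ members per time. If $|c_{i_1\dots i_r}|\le\prod_lv^{(l)}_{i_l}$, then every $L^q$ norm of $\sum c_{i_1\dots i_r}X^{(1)}_{i_1}\cdots X^{(r)}_{i_r}$ is $\prec\prod_l|v^{(l)}|$, where $|\cdot|$ is the Euclidean norm.*

*Proof.* Expand the second moment. Group the $2r$ factors of each term into clusters by joining times at most $2Cb$ apart. The expectation vanishes if some cluster is a singleton, and is $\prec1$ otherwise. Within a cluster, apply Cauchy–Schwarz to two of the weights and bound each other weight by the norm of its sequence. Summing over relative positions costs a power of $b$. This proves the $L^2$ bound, and hypercontractivity gives the rest. ∎

**Lemma 9.** *For $S\in\{R_k,U_k\}$, write $\ell_S=\sum_{t\in S}\ell_{S,t}$ by conditioning on earlier observations in $S$. All but at most $p$ terms equal $\ell_t$. The exceptional terms are at most $-\frac12\log(2\pi\sigma^2)$ for every $\theta$. On $\Theta$, each derivative of $\ell_{S,t}$ is, up to a negligible error, a local variable that is affine in $F$. For each fixed $j\ge0$,*

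$$
\sup_\Theta|\nabla^j\ell_S|\prec|S|,\qquad \sup_\Theta|\nabla^j(\ell_S-\mathbb E\ell_S)|\prec|S|^{1/2}.\tag{A.1}
$$

*Proof.* Only the first $p$ times after a gap are exceptional. Their conditional variance is at least $\sigma^2$, which gives the upper bound.

By the Markov property, each term conditions on at most $2p$ observations. Near $\Theta$, their covariance matrix has eigenvalues in $[c,C]$. Covariances across the gap decay exponentially in its length, along with their $\theta$-derivatives. The same is then true of the regression coefficients on observations before the gap.

Hence $\ell_{S,t}=-\frac12\log(2\pi v_t)-e_t^2/(2v_t)$, where $v_t\in[c,C]$ is smooth in $\theta$ and $e_t$ is linear in $(y_s,z_s)_{s\le t}$. The coefficients of $e_t$ and their derivatives are $O(e^{-c(t-s)})$. By (A1), dropping innovations older than $t-b$ causes a negligible error. Lemma 8 gives (A.1) at each $\theta$. A grid of polynomial size and a polynomial bound on the next derivative give the supremum. ∎

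### A.2 The score of one fold

We combine the path identity of Gelman and Meng (1998) with a Laplace expansion (Tierney and Kadane, 1986). This treats short and long test blocks together.

Fix a fold, with $n=|R|$ and $m=|U|\le Cn$. For $\tau\in[0,1]$, put $\mathcal L=\ell_R+\tau\ell_U+\log\pi$. Evaluating at $\theta_0=\theta_{k\tau}$, define

$$
J=-\mathbb E\nabla^2\mathcal L,\quad \Xi=\nabla^2\mathcal L+J,\quad \mathcal T=\mathbb E\nabla^3\mathcal L,\quad \eta=J^{-1}\nabla\mathcal L,\quad \Sigma=\eta\eta^\top+J^{-1}.
$$

Write $\mathcal T[\Sigma]_i=\sum_{j,l}\mathcal T_{ijl}\Sigma_{jl}$.

**Lemma 10.** *The log predictive density of the fold equals*

$$
\int_0^1\Big[\ell_U+\nabla\ell_U^\top\big\{\eta+J^{-1}(\Xi\eta+\tfrac12\mathcal T[\Sigma])\big\}+\tfrac12\operatorname{tr}(\Sigma\,\nabla^2\ell_U)\Big]d\tau+O_\prec(mn^{-3/2}).\tag{A.2}
$$

*Proof.* On $\Theta$, $\mathbb E\mathcal L$ and its derivatives differ by $O_\prec(1)$ from those of the criterion in (A3). The negative Hessian of that criterion at $\theta_0$ is block diagonal, with blocks $\sigma^{-2}(\sum_R+\tau\sum_U)\mathbb Ex_tx_t^\top$ and $(n+\tau m)/(2\sigma^4)$. Together with (A.1), this gives

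$$
\mathbb E\nabla\mathcal L\prec1,\quad J\succeq cnI,\quad J,\mathcal T\prec n,\quad \eta\prec n^{-1/2},\quad \Xi\prec n^{1/2}.
$$

These bounds, and those below, are uniform in $\tau$.

*Localization.* Let $r(\theta)$ be the weighted sum of the non-exceptional terms of $\ell_R+\tau\ell_U$, with total weight $n'\asymp n$. It is maximized by a weighted least-squares estimate $\hat\theta$. Sample second moments differ from their means by $O_\prec(n^{-1/2})$. Thus $\hat\theta-\theta_0\prec n^{-1/2}$, and the normalized Gram matrix satisfies $\hat G\succeq cI$ with probability $1-O(T^{-D})$.

With $x=\log(\sigma^2/\hat\sigma^2)$ and $\Delta=(\phi,\beta)-(\hat\phi,\hat\beta)$,

$$
r(\hat\theta)-r(\theta)=\frac{n'}2\left(x+e^{-x}-1+\frac{\Delta^\top\hat G\Delta}{\sigma^2}\right).
$$

This is at least $cn|\theta-\hat\theta|^2$ if $|x|\le1$, and at least $cn|x|$ otherwise. Outside $\Theta$ it therefore exceeds $cn(1+|\log\sigma^2|)$, which dominates the upper bound on the exceptional terms. Inside $\Theta$ those terms are $O_\prec(1)$.

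Bound $\int e^{\ell_R+\tau\ell_U}d\pi$ from below using the ball of radius $n^{-1/2}$ about $\hat\theta$. Since $\pi$ is proper, for small $\epsilon$ all but a fraction $\exp(-cT^{2\epsilon})$ of the integral comes from $|\theta-\theta_0|\le T^\epsilon n^{-1/2}$.

*Expansion.* We may now restrict both integrals in the score to $\Theta$. Their log ratio is $\int_0^1\mathbb E_\tau\ell_U(\theta)\,d\tau$, where $\mathbb E_\tau$ uses the density proportional to $e^{\mathcal L}$ on $\Theta$.

Put $u=\theta-\theta_0$ and $P(u)=\frac12u^\top\Xi u+\frac16\mathcal T[u,u,u]$. By (A.1),

$$
\mathcal L(\theta_0+u)=\text{const}-\tfrac12(u-\eta)^\top J(u-\eta)+P(u)+O_\prec(n^{1/2}|u|^3+n|u|^4).
$$

On the small ball, the density is thus proportional to $\mathcal N(u\mid\eta,J^{-1})\{1+P(u)+O_\prec(T^{6\epsilon}/n)\}$. Under the Gaussian factor, $\operatorname{cov}(u,P)=J^{-1}\mathbb E\nabla P$. Since $\epsilon$ is arbitrary,

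$$
\mathbb E_\tau u=\eta+J^{-1}(\Xi\eta+\tfrac12\mathcal T[\Sigma])+O_\prec(n^{-3/2}),\qquad \mathbb E_\tau uu^\top=\Sigma+O_\prec(n^{-3/2}),
$$

and $\mathbb E_\tau|u|^3\prec n^{-3/2}$. A second-order expansion of $\ell_U$ gives (A.2). ∎

### A.3 Proof of Proposition 1

Every monomial in (A.2) has one *test factor*, namely $\ell_U$ or one of its derivatives. It also has $j\le2$ factors from $\nabla\mathcal L$ and $\Xi$, and a nonrandom coefficient $\prec n^{-j}$.

Split each factor into its mean and its centered part. The mean is $\prec m$ for the test factor and $\prec1$ for the others. By Lemma 9, each centered part is a linear form in $F$ with coefficients $\prec1$. It is supported within $b$ of $U$ for the test factor, and within $b$ of $R\cup U$ for the others.

By (A2), $n_k^{-1/2}\le Ca_i$ for every index $i$ occurring in fold $k$. Moreover,

$$
\sum_kw_k\mathbf 1\{t(i)\text{ is within }b\text{ of }U_k\}\prec1,\qquad \sum_kw_k\frac{m_k}{n_k}\le C\sum_t\frac1{\max(t,N)}\prec1 .
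$$

Sum over folds, using the first bound when the test factor is centered and the second when it is not. The coefficient of $F_{i_1}\cdots F_{i_r}$, for $1\le r\le3$, is then $\prec\max_kn_k^{1-r}$, the maximum being over folds in which those indices occur. This is $\prec1$ for $r=1$, $\prec a_{i_1}a_{i_2}$ for $r=2$, and $\prec N^{-1/2}a_{i_1}a_{i_2}a_{i_3}$ for $r=3$.

By Lemma 8 the cubic part is $\prec N^{-1/2}$. So is the total remainder $\sum_kw_km_kn_k^{-3/2}$. Subtracting the two candidates proves the claim for CV.

For the theoretical utilities, apply the same argument with $R=\{1,\dots,T\}$ and test sets taken from $\tilde y$, adding $\tilde\varepsilon$ to the innovations. Then average over $\tilde\varepsilon$. Linear terms involving $\tilde\varepsilon$ vanish. So do products $F_iF_j$ involving it, unless the two factors share an innovation. The surviving products contribute a constant plus $O_\prec(T^{-1/2})$, by Lemma 8.

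It remains to average the remainder. On an event of probability $1-O(T^{-D})$ that does not involve $\tilde\varepsilon$, we have $|\log p(\tilde y_U\mid y)|\le T^C(1+|\tilde\varepsilon|^2)$. For the lower bound, the posterior gives $\Theta$ mass at least $1/2$. For the upper bound, use $\ell_U\le-\frac m2\log(2\pi\sigma^2)$ and a training residual sum of squares of at least $cT$. On this event the remainder has polynomially bounded moments, so all its $L^q$ norms are $\prec T^{-1/2}$. Averaging preserves these bounds. ∎

### A.4 Proofs of Theorem 2 and Corollary 3

We use Gaussian interpolation with a Stein kernel, as in Nourdin and Peccati (2012). Keeping large coefficients exact is a familiar device from regularity lemmas for polynomials.

By orthonormality, $|\operatorname{sd}(\omega^\circ)-|g||\le\sqrt2\|A\|_F\prec1$. We may therefore replace $\varsigma$ by $1+|g|$. Proposition 1 gives $\omega=Q(F)+O_\prec(N^{-1/2})$ for any $\mathcal H$. Let $\bar g$ be the largest $|g_i|$ over degree-two indices outside $\mathcal H$. We claim that

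$$
\operatorname{dist}\Big(\frac{Q(F)}\varsigma,\frac{Q(G)}\varsigma\Big)\prec\frac{\bar g}\varsigma+N^{-1/2}\Big(\frac1\varsigma+\frac1{\varsigma^2}\sum_{l\in\mathcal H}|g_l|\Big).\tag{A.3}
$$

*Proof of (A.3).* Let $D_{ij}=\nabla F_i\cdot\nabla F_j/\deg F_i-\mathbf 1\{i=j\}$, with gradients taken in the innovations. Gaussian integration by parts gives

$$
\mathbb E[F_i\varphi(F)]=\mathbb E\,\partial_i\varphi(F)+\sum_j\mathbb E[D_{ij}\,\partial_j\varphi(F)].
$$

The $D_{ij}$ are centered and local. They vanish unless $F_i$ and $F_j$ share an innovation, and also when both have degree one.

Take $G$ independent of $F$, attach $G_i$ to time $t(i)$, and put $Y=\sqrt uF+\sqrt{1-u}\,G$. Then $\frac d{du}\mathbb E\varphi(Y)=\frac12\sum\mathbb E[D_{ij}\partial_{ij}\varphi(Y)]$. With $\varphi=\psi(Q/\varsigma)$, the distance is at most the supremum over $u\in[0,1]$ of

$$
\varsigma^{-1}\,\mathbb E\Big|\sum D_{ij}A_{ij}\Big|+\varsigma^{-2}\,\mathbb E\Big|\sum D_{ij}\,\partial_iQ(Y)\,\partial_jQ(Y)\Big|.
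$$

By Lemma 8 the first sum is $\prec(\sum a_i^4)^{1/2}\prec N^{-1/2}$. For the second, write $\partial_iQ=g_i'+\chi_i+\alpha_i$, where

$$
g_i'=g_i\mathbf 1\{i\notin\mathcal H\},\qquad \chi_i=\sum_{l\in\mathcal H}g_l\,\partial_iH_l(Y),\qquad \alpha_i=2(AY)_i .
$$

Note that $\chi_i=0$ unless $i$ has degree one. We bound the six kinds of product using Lemma 8.

- **$g'g'$.** One index has degree two, so the sum is $\prec\bar g|g|$.
- **$\chi\chi$.** This vanishes, because $D_{ij}=0$.
- **$\chi g'$.** Here $F_i$ is an innovation occurring in two degree-two monomials, $j\notin\mathcal H$ and $l\in\mathcal H$. Then $D_{ij}$ and $D_{ji}$ are multiples of the other innovation in $j$. Likewise $\partial_iH_l(Y)$ is a multiple of the $Y$-coordinate of the other innovation in $l$. These differ, as $j\ne l$, so the product is centered and local. The sum is $\prec\bar g|g|$.
- **$g'\alpha$ and $\alpha\alpha$.** Since $A_{jl}\prec a_ja_l$ and $a_j\le N^{-1/2}$, these are $\prec N^{-1/2}|g|$ and $\prec N^{-1/2}$.
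- **$\chi\alpha$.** Each $\alpha_j$ has $L^q$ norms $\prec N^{-1/2}$. Hölder's inequality gives $\prec N^{-1/2}\sum_{\mathcal H}|g_l|$.

This proves (A.3).

*General schemes.* Let $\mathcal H$ contain the degree-two indices with $|g_i|>N^{-1/4}(1+|g|)^{1/2}$. Then $\sum_{\mathcal H}|g_l|\le N^{1/4}\varsigma^{3/2}$, and the right side of (A.3) is at most $3N^{-1/4}\varsigma^{-1/2}$.

*Standard schemes and theoretical utilities.* Define the *segments* to be the $K$ blocks for $K$-fold CV, and the whole sample otherwise. Let $\mathcal H$ contain the degree-two indices within $Cb$ of a segment end. Then $|\mathcal H|\prec1$, so it suffices to show $\bar g\prec\varsigma T^{-1/2}$.

By the count in A.3, up to $O_\prec(1/T)$ each candidate contributes to $g_i$ the coefficient of $F_i$ in

$$
\sum_kw_k\int_0^1\big\{\ell_{U_k}+v_{k\tau}^\top\nabla(\ell_{R_k}+\tau\ell_{U_k})\big\}(\theta_{k\tau})\,d\tau,\qquad v_{k\tau}=J^{-1}\mathbb E\nabla\ell_{U_k}.
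$$

At fixed $\theta$, the degree-two part of a likelihood term does not involve $\bar z$. It is invariant under time shifts, up to a negligible start-up error. For joint $K$-fold CV and eljpd, the degree-two coefficients outside $\mathcal H$ are therefore shift invariant within each segment.

In the remaining cases the test sets are bounded, so $v_{k\tau}\prec1/T$. Folds testing within one segment differ in $O(1)$ observations, so their $\theta_{k\tau}$ agree up to $O_\prec(1/T)$. Freeze $\theta_{k\tau}$ at one value per segment. For $hv$-block CV, also fill the gap in $R_k$, which affects a given $g_i$ through only $O(b)$ folds. These changes move each $g_i$ by $O_\prec(1/T)$ and restore shift invariance.

Thus every degree-two $g_i$ outside $\mathcal H$ has at least $cT$ translates that agree with it up to $O_\prec(1/T)$. Hence $\bar g\prec|g|T^{-1/2}+1/T$, as required. ∎

For Corollary 3, Carbery and Wright (2001) give $\Pr(|\omega^\circ-x|\le\epsilon\operatorname{sd}(\omega^\circ))\le C\epsilon^{1/2}$ for any Gaussian quadratic polynomial. Smoothing an indicator at scale $\epsilon$ gives an error of at most $C(\epsilon^{-2}\operatorname{dist}+\epsilon^{1/2})$. Take $\epsilon=\operatorname{dist}^{2/5}$. ∎

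## Appendix B: Distributions in the case study

Suppose a candidate is correct given its own covariates. Then every $\theta_{k\tau}$ is the true parameter. There the score $s_S=\nabla\ell_S$ is centered, with covariance $I_S=-\mathbb E\nabla^2\ell_S$.

In (A.2), the terms $s_U^\top J^{-1}(\Xi\eta+\frac12\mathcal T[\Sigma]+\nabla\log\pi)$ and $\operatorname{tr}\{\Sigma(\nabla^2\ell_U+I_U)\}$ have a centered test factor. Lemma 8, applied as in A.3, shows that they sum to $O_\prec(N^{-1/2})$. Removing the prior from the other terms costs $O_\prec(mn^{-3/2})$ per fold.

Put $\Psi(s,I)=\frac12s^\top I^{-1}s-\frac12\log\det I$. The remaining integrand is $\ell_U+\frac d{d\tau}\Psi(s_R+\tau s_U,I_R+\tau I_U)$. Therefore

$$
\widehat{\mathrm{elpd}}=\sum_kw_k\big\{\ell_U+\Psi(s_R+s_U,I_R+I_U)-\Psi(s_R,I_R)\big\}+O_\prec(N^{-1/2}).\tag{B.1}
$$

The $\Psi$ terms total $\sum_kw_k\int_0^1\{s_U^\top\eta-\frac12\operatorname{tr}(I_U\Sigma)\}d\tau$. This is $\prec1$, by Lemma 8 and $\sum_kw_km_k/n_k\prec1$.

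**Proof of Proposition 4.** Omitted covariates are Gaussian white noise, so each candidate is correct given its own covariates. Let $e_A,e_B$ be the standardized residual vectors. Then (B.1) gives

$$
\omega=\tfrac T2\log(\sigma_B^2/\sigma_A^2)+\tfrac12(e_B-e_A)^\top\Pi(e_B+e_A)+O_\prec(1).
$$

The vectors $e_B\mp e_A$ are independent, with covariances $2(1\mp\varrho)I$. This gives the representation and the variance.

At scoring length $m$, the entries of $\Pi$ decay exponentially away from the diagonal. Away from the sample ends they agree, up to exponentially small errors, with the Toeplitz matrix of symbol $P_m$. Hence $T^{-1}\operatorname{tr}\Pi^2\to\langle P_m^2\rangle$.

For a test or training set $S$, the range of $\Pi_S$ contains all but at most $p_*$ of the coordinate vectors indexed by $S$. So $\Pi_S$ differs from the coordinate projection by a matrix of rank at most $2p_*$ and norm at most one. For joint $K$-fold CV this gives $\operatorname{tr}\Pi^2=T+O(1)$. ∎

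**Proof of Proposition 5.** First let $\delta=0$, so that (B.1) applies to both models with the same $\ell_U$. The score of the added coefficient is odd in $z'$, while the other scores do not involve $z'$. The information matrices are thus block diagonal, and the shared parameters cancel from $\omega$.

Only the $\Psi$ terms of the added coefficient remain. After rescaling by $\sigma_*$, its score is $s_S=Z'^\top\Pi_S\varepsilon$, where $Z'$ has rows $z_t'^\top$. Its information is a scalar $I_S$ times the identity. Comparison with coordinate projections, and Lemma 9, give

$$
I_S=|S|+O(1),\qquad s_S=\sum_{t\in S}z_t'\varepsilon_t+O_\prec(1).
$$

For a test interval of fixed length $m$ far from the start, $I_U\to m\mu_m$. Such a fold contributes

$$
\frac{s_R^\top s_U}{I_R}-\frac{I_U|s_R|^2}{2I_R^2}+\frac{|s_U|^2-dI_U}{2I_R}+O_\prec(T^{-3/2}).\tag{B.2}
$$

The numerators of the third terms are centered and local, so those terms sum to $o_p(1)$.

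Over block $j$, define $X_j=T^{-1/2}\sum z_t'\varepsilon_t$ and $Y_j=T^{-1/2}\sum z_t'(\Pi\varepsilon)_t$, with $\Pi$ of scoring length $m$. For $hv$-block CV use a single block, so $K=1$ here. Away from the sample ends, the summands are stationary and exponentially well approximated by finitely dependent sequences. The central limit theorem for such sequences gives a joint normal limit, independent across blocks and coordinates, with

$$
\operatorname{var}X_j=1/K,\qquad \operatorname{cov}(X_j,Y_j)=\langle f_zP_m\rangle/K,\qquad \operatorname{var}Y_j=\langle f_zP_m^2\rangle/K .
$$

So in the limit $Y_j=\mu_m(X_j+\nu_mV_j)$, with independent $V_j\sim\mathcal N(0,I/K)$.

Put $X=\sum_jX_j$. The log likelihood ratio of $\delta$ to $0$ is $\delta^\top X-\frac12|\delta|^2+o_p(1)$. By contiguity, $o_p(1)$ errors remain so under $\delta$. By Le Cam's third lemma, each $X_j$ acquires mean $\delta/K$ and the $V_j$ are unchanged.

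(i) Write $s_{R_k}=\sqrt TX-\Delta_k$, where $\Delta_k$ is local up to a negligible error. Summing (B.2) and applying Lemma 8 gives $\omega=X^\top Y_1-\frac12\mu_m|X|^2-c_1d+o_p(1)$, where

$$
c_1=\lim_{T\to\infty}\frac1{Td}\sum_kw_k\,\mathbb E[\Delta_k^\top s_{U_k}].
$$

The limit exists by stationarity. For white covariates the expectation equals $d\operatorname{tr}\{(I-\Pi_R)\Pi_U\}\in[0,d|U|]$, so $c_1\in[0,1]$. Finally, given $X$, the variable $X^\top V_1$ has the law of $|X|V$.

(ii) Put $W=K\sum_j|X_j-X/K|^2$, which in the limit is $\chi^2_{d(K-1)}$ and independent of $X$. By (B.1), fold $j$ contributes

$$
\tfrac12|X|^2-\tfrac K{2(K-1)}|X-X_j|^2-\tfrac d2\log\tfrac K{K-1}+o_p(1).
$$

Sum these using $\sum_j|X-X_j|^2=\{(K-1)^2|X|^2+W\}/K$.

(iii) Put $\hat\delta_j=K(X-X_j)/(K-1)$. By (B.2), block $j$ contributes $\hat\delta_j^\top Y_j-\mu_1|\hat\delta_j|^2/(2K)+o_p(1)$. Now use

$$
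\sum_j\hat\delta_j^\top X_j=|X|^2-\frac W{K-1},\qquad \frac1K\sum_j|\hat\delta_j|^2=|X|^2+\frac W{(K-1)^2}.
$$

The second quantity is also the conditional variance of $\sum_j\hat\delta_j^\top V_j$. ∎

**Proof of Corollary 6.** Each limit is a constant plus a quadratic form $Q$ in the Gaussian vector $(X_j,V_j)_j$. Since $\nu_m>0$ (Appendix C), $Q$ takes negative values, so $\{Q\le0\}$ is the closure of $\{Q<0\}$. By the Gaussian large deviation principle, $1/\Lambda$ is the squared distance, in standardized coordinates, from the mean with $|\delta|=1$ to this cone.

Let $\alpha x^2$ be the least value of $V^2+W$ that makes $Q\le0$ when $|X|=x$. The squared distance is $\min_x\{(1-x)^2+\alpha x^2\}$, so $\Lambda=1+1/\alpha$. In case (i), $\alpha=1/(4\nu_m^2)$. In case (ii), $\alpha=K-1$. In case (iii), taking $W=0$ gives $\alpha\le1/(4\nu_1^2)$, and taking $V=0$ gives $\alpha\le(K-1)^2/(2K-1)$. ∎

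## Appendix C: Proof of Theorem 7

Write $p=p_*$. Let $\varphi_j$ be the orthonormal polynomials for the weight $f$ on the unit circle. We use classical facts about their Christoffel–Darboux kernel (Simon, 2008). First,

$$
\frac{mP_m(\lambda)}{f(\lambda)}=\sum_{j<m}|\varphi_j(e^{i\lambda})|^2=\max_{\deg Q<m}\frac{|Q(e^{i\lambda})|^2}{\langle|Q|^2f\rangle}.\tag{C.1}
$$

Second, for $m\ge p$ we have $\varphi_m(z)=z^m\Phi(1/z)$, and for $|z|<1$,

$$
\sum_{j<m}|\varphi_j(z)|^2=\frac{|\Phi(z)|^2-|\varphi_m(z)|^2}{1-|z|^2}.
$$

Divide by $|\Phi(z)|^2$ and let $|z|\to1$. With $S_k=\sum_jr_j^k$, this gives the known identity

$$
mP_m(\lambda)=m-p+\sum_j\frac{1-|r_j|^2}{|1-r_je^{-i\lambda}|^2}=m+2\sum_{k\ge1}S_k\cos k\lambda\qquad(m\ge p).\tag{C.2}
$$

If some $P_m$ were constant, (C.1) would force $p<m$. Then (C.2) would make every $S_k$ vanish, so $\phi_*=0$. Since $f_z$ is analytic, it is positive almost everywhere. Hence $\nu_m>0$ for all $m$.

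**Part (a).** By (C.2), $P_m=(m-1+P_1)/m$. Hence $\nu_m=\nu_1\mu_1/(\mu_1+m-1)$, which is strictly decreasing.

**Part (b).** For white covariates and $m\ge p$, (C.2) gives $\nu_m^2=2m^{-2}\sum_kS_k^2$. This is strictly decreasing in $m$, and it proves the formula in (c).

For $p=2$, let $\gamma_0=\langle f\rangle$ and let $\rho_k$ be the autocorrelations. Then $\nu_1^2=2\sum_{k\ge1}\rho_k^2$, and

$$
\sum_{k\ge1}\rho_kz^k=\frac{\rho_1z+\phi_{*2}z^2}{\Phi(z)},\qquad \sum_{k\ge1}S_kz^k=\frac{\phi_{*1}z+2\phi_{*2}z^2}{\Phi(z)}.
$$

The squared $L^2$ norm of $(xz+x'z^2)/\Phi$ is $\gamma_0(x^2+x'^2+2xx'\rho_1)$. Using $\phi_{*1}=\rho_1(1-\phi_{*2})$, we find

$$
\nu_1^2-\nu_2^2=\tfrac32\gamma_0\rho_1^2(1+\phi_{*2})^2\ge0 .
$$

For the second claim, take $r_1=1-\eta^2$ and $r_2=-(1-\eta)$ with $\eta$ small. Then $f(\pi/2)<f(\pi)<f(0)$, so $f(\lambda_0)=f(\pi)\le\eta^{-2}$ for some $\lambda_0\in(0,\pi/2)$.

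At $\lambda_0$, the first summand in (C.2) equals $(1-r_1^2)|1-r_2e^{-i\lambda_0}|^2f(\lambda_0)\le8$, and the second is at most $1$. Hence $mP_m(\lambda_0)\le m+7$, whereas $1/\eta\le mP_m(\pi)\le m+2/\eta$.

Put spectral mass $\eta$ at $\pi$ and the rest symmetrically at $\pm\lambda_0$. Then $\nu_1=0$, while $\nu_m\to\infty$ as $\eta\to0$. Smoothing this measure with Fejér kernels gives moving-average spectra whose $\nu_1$ and $\nu_m$ are arbitrarily close to these values.

**Part (c), upper bounds.** Put $\kappa_m=\langle P_m^2\rangle$, so that $\kappa_m\le\Lambda_m\le4\kappa_m$ and $\kappa_1=\langle f^2\rangle/\langle f\rangle^2$. Constants now depend only on $m$ and $p$, and distances between frequencies are measured on the circle. By Cauchy–Schwarz,

$$
\text{a set of normalized measure at most }1/(4\kappa_1)\text{ carries at most half of }\langle f\rangle.\tag{C.3}
$$

We also use the elementary bound $|e^{i\lambda}-\zeta|\ge(1+|\zeta|)\,|\lambda-\arg\zeta|/\pi$.

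Let $\deg Q<m$, and delete arcs of radius $c/\kappa_1$ about the arguments of its zeros. On what remains, $|Q|\ge c\kappa_1^{1-m}\max|Q|$. By (C.3), $\langle|Q|^2f\rangle\ge c\kappa_1^{2-2m}\langle f\rangle\max|Q|^2$. Now (C.1) gives $P_m\le C\kappa_1^{2m-2}P_1$, and so $\kappa_m\le C\kappa_1^{4m-3}$.

For the other exponent, let $r_1$ have the largest modulus. Put

$$
\eta=1-|r_1|,\quad \lambda_j=\arg r_j,\quad d_j(\lambda)=|1-r_je^{-i\lambda}|,\quad M=\prod_{j\ge2}d_j(\lambda_1).
$$

Then $f=\prod_jd_j^{-2}$. Each $d_j$ is 1-Lipschitz and at least $\eta$, so $d_j(\lambda)\le2d_j(\lambda_1)$ when $|\lambda-\lambda_1|\le\eta$. Therefore

$$
\langle f^2\rangle\ge c\,\eta^{-3}M^{-4}.
$$

Let $\Delta(\lambda)=\min_j|\lambda-\lambda_j|$. Since $d_j(\lambda)\ge|\lambda-\lambda_j|/\pi$, we have $d_j(\lambda_1)/d_j(\lambda)\le C|\lambda-\lambda_1|/\Delta(\lambda)$. As $p\ge2$,

$$
M^2f(\lambda)\le C|\lambda-\lambda_1|^{2p-4}\Delta(\lambda)^{2-2p}\le C\Delta(\lambda)^{2-2p}.
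$$

Integrating over $\{\Delta\ge c/\kappa_1\}$ and using (C.3) gives $M^2\langle f\rangle\le C\kappa_1^{2p-3}$. Combining the two estimates, $\kappa_1\ge c\eta^{-3}\kappa_1^{6-4p}$. That is,

$$
1/\eta\le C\kappa_1^{(4p-5)/3}.
$$

Each summand indexed by $j$ in (C.2) has squared $L^2$ norm $(1+|r_j|^2)/(1-|r_j|^2)\le1/\eta$. Also, $mP_m$ increases with $m$ by (C.1). Hence $\kappa_m\le C/\eta$ for every $m$, which gives the second exponent.

**Part (c), sharpness.** Let $\alpha\to0$, put $\eta=\alpha^{(4p-5)/3}$, and take

$$
\Phi(z)=\{1-(1-\alpha)z\}^{p-1}\{1+(1-\eta)z\}.
$$

On $[0,\pi]$ we have $f\asymp(\alpha+\lambda)^{2-2p}(\eta+\pi-\lambda)^{-2}$. Since $(4p-5)/3\le2p-3$,

$$
\langle f\rangle\asymp\alpha^{3-2p}+\eta^{-1}\asymp\alpha^{3-2p},\qquad \langle f^2\rangle\asymp\alpha^{5-4p}+\eta^{-3}\asymp\alpha^{5-4p}.
$$

Thus $\kappa_1\asymp1/\alpha$.

In (C.1), choose $Q=\{1-(1-\alpha)z\}^j$ with $j=\min(m,p)-1$. Then $|Q|\asymp1$ near $\lambda=\pi$, and $\langle|Q|^2f\rangle\le C(\alpha^{3+2j-2p}+\eta^{-1})$. Integrating $P_m^2$ over $|\lambda-\pi|\le\eta$ gives

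$$
\kappa_m\ge c\,\eta^{-3}\min\{\alpha^{4p-4j-6},\eta^2\}=c\min\{\alpha^{-(4j+1)},\alpha^{-(4p-5)/3}\}=c\,\alpha^{-e}.
$$

Hence $\Lambda_1\to\infty$ and $\Lambda_m\ge c\Lambda_1^{\,e}$. ∎
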